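\documentclass{article}
\title{On the Structure of Cocommutative Cosemisimple\\ Yetter-Drinfel'd Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0em}%
{\baselineskip}{-0em}{\bfseries\normalsize}}
\makeatother

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{quest}{Question}

\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\ot}{\otimes}
\newcommand{\quo}{/\!/}
\newcommand{\1}{{(1)}}
\newcommand{\2}{{(2)}}
\newcommand{\cA}{\mathcal A}
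\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\step}[1]{\par\smallskip\noindent(#1)\ }

\begin{document}

\maketitle

\begin{abstract}
\noindent
We prove a structure theorem for finite-dimensional cocommutative cosemisimple Yetter-Drinfel'd Hopf algebras over the group ring of an arbitrary finite group. Each of them is an extension of a group ring by a tensor product of Yetter-Drinfel'd Hopf algebras of prime power dimension. This kernel has bounded dimension, and it is commutative if the group is abelian. We deduce that the Radford biproduct is always group-theoretical.
\end{abstract}

\section*{Introduction}
Over an algebraically closed field of characteristic zero, an ordinary finite-dimensional cocommutative Hopf algebra is a group ring. For a Yetter-Drinfel'd Hopf algebra~$A$ over a group ring~$K[G]$, the corresponding statement fails even if~$A$ has a basis of group-like elements, because the product of two such elements need not be group-like. Y.~Sommerh\"auser determined the structure of these algebras when~$G$ has prime order (cf.~\cite{SoYp}). For abelian~$G$, he introduced the core of a group-like element and used it to show that~$A$ is an ordinary Hopf algebra if~$\dim(A)$ and~$|G|$ are coprime (cf.~\cite{SoTriv}, where this is stated in dual form). Y.~Kashina and he then found that a key feature of the prime order case, the complete triviality of cores, is already lost for $G = \mathbb Z_2 \times \mathbb Z_2$ (cf.~\cite{KS}). The problem behind their work is to find a structure theory for general finite abelian groups. In this article, we prove a structure theorem that holds for all finite groups, abelian or not:

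\begin{thm}
Let~$A$ be a finite-dimensional cocommutative cosemisimple Yetter-Drinfel'd Hopf algebra over~$K[G]$, where~$G$ is a finite group and~$K$ is algebraically closed of characteristic zero. Let $E \subset G$ be the subgroup generated by the degrees that occur in~$A$, and let~$\bar E$ be its image in the automorphism group of~$A$.
\begin{enumerate}
\item $E$ is a nilpotent normal subgroup of~$G$.
\item $A$ contains a canonical normal Yetter-Drinfel'd Hopf subalgebra~$C$ such that $A/C^+A$ is the group ring of a finite group~$F$. As an algebra, $A$ is a crossed product of~$C$ and~$F$.
\item $C$ is a tensor product of normal Yetter-Drinfel'd Hopf subalgebras~$C_p$, one for every prime~$p$ dividing~$|\bar E|$, where~$\dim(C_p)$ is a power of~$p$. We have $\dim(C) \le |\bar E|^{\log_2 |\bar E|}$.
\item If~$E$ is abelian, in particular if~$G$ is, then~$C$ is commutative, and the commutator subgroup of~$F$ acts trivially on~$C$.
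\item The Radford biproduct $A \# K[G]$ is group-theoretical.
\end{enumerate}
\end{thm}

So~$A$ differs from a group ring only by a kernel whose size is controlled by~$G$, however large~$A$ is. The last assertion says that the representation category of the biproduct can be described by a finite group, a subgroup, and cohomological data. The analogous result for abelian extensions is due to S.~Natale (cf.~\cite{NaGT}, Thm.~1.3). It is not a formal consequence of an extension theorem, since D.~Nikshych's Hopf algebras in~\cite{Ni} are semisolvable without being group-theoretical. The extensions that occur for the particular biproducts arising from~\cite{KS} are analyzed in~\cite{KSBi}.

After the preliminaries in Section~\ref{Sec:Prelim}, we attach in Section~\ref{Sec:Rel} a symmetric tensor to every pair of group-like elements. It arises from cocommutativity and P.~Schauenburg's observation that the quasisymmetry can be expressed through the other structure maps (cf.~\cite{Schau}). Its tensor factors span a Hopf subalgebra, the relative core, which for abelian~$G$ and two equal elements is the core of~\cite{SoTriv}. In Section~\ref{Sec:Comm}, we prove that relative cores are commutative and decompose according to the primes. The structure theorem follows in Section~\ref{Sec:Struct}. These four sections use no fusion categories and do not depend on the theory in~\cite{SoTriv}. In Section~\ref{Sec:Biprod}, we show that every equivariantization of an integral fusion category with nilpotent center is group-theoretical, and apply this to the biproduct. That argument builds on the method of V.~Drinfeld, S.~Gelaki, D.~Nikshych, and V.~Ostrik in~\cite{DGNO}; another recent criterion involving prime powers is given in~\cite{Yu}.

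We do not list the algebras~$C$ that occur for a given group, and we neither use nor decide the conjecture of~\cite{KS} on the triviality of cores.

Throughout, the base field~$K$ is algebraically closed of characteristic zero, and all vector spaces are finite-dimensional. The character group of a finite abelian group~$N$ is denoted by~$\hat N$, and the symbol~$\subset$ allows equality. Statements are cited by the number of the paragraph that contains them.

\section{Preliminaries} \label{Sec:Prelim}
\subsection[Notation]{} \label{Notation}
In this section, $G$ is a finite group and~$A$ is a cocommutative cosemisimple Yetter-Drinfel'd Hopf algebra over~$K[G]$. So $A = \bigoplus_{g \in G} A_g$ is graded, $G$~acts with $g.A_h = A_{ghg^{-1}}$, and all structure maps respect grading and action. We write~$a_g$ for the component of degree~$g$ of~$a$. The quasisymmetry is $\sigma(a \ot b) = \sum_g g.b \ot a_g$. Coproduct and antipode satisfy
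\begin{align}
\Delta(ab) &= \sum_{g \in G} a_\1 (g.b_\1) \ot (a_\2)_g \, b_\2 \label{EqDelta} \\
S(ab) &= \sum_{g \in G} S(g.b) S(a_g) \label{EqS} \\
\Delta(S(a)) &= \sum_{g \in G} S(g.a_\2) \ot S((a_\1)_g) \label{EqDS}
\end{align}
and~$S$ is bijective (cf.~\cite{SoTriv}, Par.~1.3). Products in $A \ot A$ written by juxtaposition always refer to the ordinary tensor product algebra.

The set~$X$ of group-like elements is a basis of~$A$, and it is permuted by~$G$. Every $x \in X$ is invertible with inverse $x^{-1} = S(x)$, which need not lie in~$X$. We say that $z \in X$ occurs in $a = \sum_z c_z z$ if $c_z \neq 0$. Since $\Delta(a) = \sum_z c_z z \ot z$, we have the following principle: If~$\Delta(a)$ lies in $A \ot V$ or in $V \ot A$ for a subspace~$V$, then every~$z$ that occurs in~$a$ lies in~$V$. In particular, one-sided coideals are subcoalgebras and are spanned by subsets of~$X$.

The support of~$A$ is the subgroup~$E$ generated by all~$g$ with $A_g \neq 0$. Let~$G_0$ be the kernel of the action. Both subgroups are normal. They commute elementwise, because $A_h = g.A_h = A_{ghg^{-1}}$ for $g \in G_0$. So $E_0 := E \cap G_0$ is central in~$E$. Images in $\bar G := G/G_0$ are denoted by a bar. As in~\cite{KS}, Def.~1.2, $A$~is called trivial if~$\sigma$ is the flip, which means that $\bar E = \{1\}$. In that case, $X$~is a group and $A = K[X]$.

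\subsection[Degrees of a group-like element]{} \label{Degrees}
For an abelian subgroup $N \subset G$, we consider the subalgebra $A_N := \bigoplus_{g \in N} A_g$. Every $\chi \in \hat N$ defines an automorphism $\psi_\chi(a) := \sum_g \chi(g) a_g$ of~$A_N$, which commutes with~$S$ and with the action of~$N$. A subspace of~$A_N$ is graded if and only if it is stable under all~$\psi_\chi$.

\begin{lem}
For $x \in X$, the set $N_x := \{g \in G \mid x_g \neq 0\}$ is an abelian subgroup. The elements~$\psi_\chi(x)$, for $\chi \in \hat N_x$, are group-like and form a basis of $\Span\{x_g \mid g \in N_x\}$.
\end{lem}
\begin{proof}
As~$\Delta$ preserves degrees, $\Delta(x_g) = \sum_{hk = g} x_h \ot x_k$. The tensors $x_h \ot x_k$ with $h,k \in N_x$ are linearly independent. So $x_{hk} \neq 0$ for $h, k \in N_x$, and the symmetry of~$\Delta(x_{hk})$ gives $kh = hk$. The same formula shows that~$\psi_\chi(x)$ is group-like. The last claim follows by Fourier inversion.
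\end{proof}

Clearly, $N_{g.x} = g N_x g^{-1}$, and the groups~$N_x$ generate~$E$.

\subsection[Cosets]{} \label{Cosets}
A graded Hopf subalgebra of~$A$ is a graded subspace~$R$ that is a subalgebra and a subcoalgebra. It contains the inverses of its group-like elements and is therefore stable under~$S$. If it is also stable under~$G$, it is a Yetter-Drinfel'd Hopf subalgebra. We put $R^+ := R \cap \ker \varepsilon$ and call the spaces~$Rx$, for $x \in X$, the cosets of~$R$. The first assertion below is an elementary case of the Nichols-Zoeller theorem (cf.~\cite{SoTriv}, Thm.~1.5 and the references there).

\begin{prop}
Let~$R$ and~$R'$ be graded Hopf subalgebras.
\begin{enumerate}
\item The cosets of~$R$ are subcoalgebras, and~$A$ is the direct sum of the distinct ones. They correspond bijectively to the group-like elements of the quotient coalgebra $A/R^+A$. If $R \subset R'$, then~$\dim(R)$ divides~$\dim(R')$.
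\item If~$R^+A$ is a two-sided ideal, then~$RR'$ is a graded Hopf subalgebra of dimension $\dim(R) \dim(R')/\dim(R \cap R')$.
\end{enumerate}
\end{prop}
\begin{proof}
\step1 Equation~\eqref{EqDelta} gives $\Delta(Rx) \subset A \ot Rx$, so~$Rx$ is spanned by group-like elements. If $x' \in X \cap Rx$, then $Rx' \subset Rx$, and both spaces have dimension~$\dim(R)$. So the cosets partition~$X$, and also $X \cap R'$ if $R \subset R'$. As $R^+x = Rx \cap \ker \varepsilon$, the space~$R^+A$ is spanned by the differences of group-like elements in a common coset.

\step2 Let $\rho \colon A \to A/R^+A$ be the quotient map, which is now also an algebra homomorphism. The graded space~$RR'$ is a sum of cosets of~$R$; it is spanned by those $z \in X$ for which $\rho(z) \in \rho(R')$. For $r \in X \cap R$ and $r' \in X \cap R'$, we have
\[(\id \ot \rho)\Delta(r'r) = \sum_g r'(g.r) \ot \rho(r'_g) \in A \ot \rho(R')\]
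Hence every~$z$ that occurs in~$r'r$ lies in~$RR'$. So $R'R \subset RR'$, and~$RR'$ is a subalgebra. Since $Rr' \cap R' = (R \cap R')r'$, it consists of $\dim(R')/\dim(R \cap R')$ cosets of~$R$.
\end{proof}

\subsection[Normal subalgebras]{} \label{Normal}
A Yetter-Drinfel'd Hopf subalgebra~$R$ is called normal if~$R^+A$ is a two-sided ideal. Then $A \quo R := A/R^+A$ is a Yetter-Drinfel'd bialgebra with a basis of invertible group-like elements, and hence is again a cocommutative cosemisimple Yetter-Drinfel'd Hopf algebra. Let~$\rho$ be the quotient map.

\begin{prop}
Suppose that~$R$ is normal.
\begin{enumerate}
\item We have $xR = Rx$ for all $x \in X$.
\item If~$Q$ is a Yetter-Drinfel'd Hopf subalgebra of $A \quo R$, then its preimage $\Span\{x \in X \mid \rho(x) \in Q\}$ is a Yetter-Drinfel'd Hopf subalgebra of dimension $\dim(R)\dim(Q)$.
\item If~$E$ acts trivially on $A \quo R$, then $A \quo R = K[F]$ for a group~$F$, and the cosets of~$R$ form an $F$-grading of the algebra~$A$.
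\end{enumerate}
\end{prop}
\begin{proof}
For $r \in R$, Equation~\eqref{EqDelta} yields $(\rho \ot \id)\Delta(xr) = \rho(x) \ot xr$. So $xR \subset Rx$, and the dimensions agree. The preimage of~$Q$ consists of all~$a$ with $(\id \ot \rho)\Delta(a) \in A \ot Q$. It is therefore graded, $G$-stable, and by~\eqref{EqDelta} closed under multiplication. In the third assertion, $A \quo R$ is trivial, and we have $(\rho \ot \id)\Delta(xy) = \rho(x)\rho(y) \ot xy$ for $x,y \in X$. So~$xy$, and with it $RxRy = Rxy$, lies in the coset that corresponds to~$\rho(x)\rho(y)$.
\end{proof}

\subsection[Commutators]{} \label{Commut}
For $g \in G$ and $y \in X$, we put $[g,y] := (g.y)y^{-1}$. For a subgroup $M \subset G$, let~$[M,A]$ be the subalgebra generated by all~$[g,y]$ with $g \in M$ and $y \in X$. It depends only on~$\bar M$, and it is $G$-stable if~$M$ is normal.

\begin{lem}
If~$M$ is generated by subgroups~$M_i$, then~$[M,A]$ is generated by the algebras~$[M_i,A]$. Moreover, $[M,A]^+A$ is the two-sided ideal generated by the elements $g.a - a$ with $g \in M$ and $a \in A$.
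\end{lem}
\begin{proof}
The first claim follows from $[gh,y] = [g,h.y][h,y]$. The right ideal $[M,A]^+A$ is generated by the elements $[g,y] - 1$, and so by the elements $g.y - y$. It is also a left ideal, since for $a' := g^{-1}.a$ we have
\[a(g.b - b) = \big(g.(a'b) - a'b\big) - (g.a' - a')b \qedhere\]
\end{proof}

\section{Relative cores} \label{Sec:Rel}
\subsection[The symmetric tensor]{} \label{Tensor}
We keep the assumptions of Section~\ref{Sec:Prelim}. For $x,y \in X$, Equation~\eqref{EqDelta} reads $\Delta(xy) = \sum_g x(g.y) \ot x_g y$. Therefore
\[T(x,y) := (x^{-1} \ot x^{-1}) \, \Delta(xy) \, (y^{-1} \ot y^{-1}) = \sum_{g \in N_x} [g,y] \ot x^{-1}x_g\]
The first expression shows that~$T(x,y)$ is symmetric under the flip, while the second treats its two tensor factors quite differently. Our arguments rest on this comparison.

\begin{defn}
The relative core of~$x$ and~$y$ is $W(x,y) := \Span\{[g,y] \mid g \in N_x\}$.
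\end{defn}

For an abelian subgroup~$N$, elements $n \in N$ and $\lambda \in \hat N$, and a graded $N$-stable subspace $V \subset A_N$, we write
\[V_{n,\lambda} := \{v \in V \cap A_n \mid h.v = \lambda(h) v \text{ for all } h \in N\}\]
Then~$V$ is the direct sum of these spaces.

\begin{prop}
Put $W := W(x,y)$, and let~$N$ be an abelian subgroup that contains~$N_x$.
\begin{enumerate}
\item The elements $x^{-1}\psi_\chi(x)$, where $\chi \in \hat N_x$ is trivial on $N_x \cap \Stab(y)$, form a basis of~$W$. In particular, $W \subset A_{N_x}$, and~$\dim(W)$ is the length of the $N_x$-orbit of~$y$.
\item $W$ is graded and $N$-stable, and~$T(x,y)$ is a sum of nondegenerate symmetric tensors in the spaces $W_{n,\lambda} \ot W_{n,\lambda}$.
\end{enumerate}
\end{prop}
\begin{proof}
\step1 Every tensor~$t$ has a left and a right space, namely the smallest subspaces~$V$ and~$V'$ with $t \in V \ot V'$. They coincide if~$t$ is symmetric. We collect the terms of~$T(x,y)$ according to the cosets~$c$ of $N_x \cap \Stab(y)$ in~$N_x$. With $g_c \in c$ and $x_c := \sum_{g \in c} x_g$, we obtain
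\[T(x,y) = \sum_c [g_c,y] \ot x^{-1}x_c\]
Both families of tensor factors are linearly independent. So the left space is~$W$, and the right space has the basis~$x^{-1}x_c$. Fourier inversion gives the first assertion, and~$T(x,y)$ is a nondegenerate element of $W \ot W$.

\step2 For $h \in N$ and $\chi \in \hat N$, we have
\[T(x,h.y) = (h \ot \id) T(x,y) \qquad \qquad T(\psi_\chi(x),y) = (\id \ot \psi_\chi) T(x,y)\]
These tensors are symmetric as well. Comparing their left and right spaces, we get $h.W = W = \psi_\chi(W)$. Applying the flip, we see that it does not matter in which tensor factor of~$T(x,y)$ we apply~$h$ or~$\psi_\chi$. So only the components in $W_{n,\lambda} \ot W_{n,\lambda}$ can be nonzero.
\end{proof}

\subsection[Relative cores are Hopf subalgebras]{} \label{HopfSub}
For $x \in X$, we define $C(x) := [N_x,A]$. This is the subalgebra generated by the spaces~$W(x,y)$ for $y \in X$.

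\begin{prop}
$W(x,y)$ and~$C(x)$ are $N_x$-stable graded Hopf subalgebras of~$A$. The elements $x^{-1}\psi_\chi(x)$, where $\chi \in \hat N_x$ is trivial on $N_x \cap G_0$, form a basis of~$C(x)$. In particular, $\dim(C(x)) = |\bar N_x|$.
\end{prop}
\begin{proof}
Put $u_\chi := x^{-1}\psi_\chi(x)$. For a subgroup $\Gamma \subset \hat N_x$, let~$U(\Gamma)$ be the span of the~$u_\chi$ with $\chi \in \Gamma$. Call~$\Gamma$ good if~$U(\Gamma)$ is graded and $N_x$-stable. We have $u_{\chi\chi'} = u_\chi \psi_\chi(u_{\chi'})$. For good~$\Gamma$ and~$\Gamma'$, this yields
\[U(\Gamma)U(\Gamma') = \sum_{\chi \in \Gamma} u_\chi \psi_\chi(U(\Gamma')) = U(\Gamma\Gamma')\]
So~$\Gamma\Gamma'$ is good, and~$U(\Gamma)$ is a subalgebra. Equations~\eqref{EqDS} and~\eqref{EqDelta} give
\[\Delta(u_\chi) = \sum_{g \in N_x} g.u_\chi \ot S(x_g) \psi_\chi(x)\]
so~$U(\Gamma)$ is also a subcoalgebra. By Proposition~\ref{Tensor}, $W(x,y) = U(\Gamma_y)$ for the good subgroup~$\Gamma_y$ of characters that are trivial on $N_x \cap \Stab(y)$. As the intersection of all stabilizers is~$G_0$, the product of the groups~$\Gamma_y$ consists of the characters that are trivial on $N_x \cap G_0$.
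\end{proof}

If~$G$ is abelian, \cite{KS}, Prop.~4.2 shows that~$W(x,x)$ is the core of~$x$. Taking $N = G$ in Proposition~\ref{Tensor}, we see that the core is always $G$-stable. So the caveat stated in~\cite{KS}, Par.~4.2 can be dropped: Cores are Yetter-Drinfel'd Hopf subalgebras.

\subsection[The support]{} \label{Support}
The two descriptions of a relative core restrict the support considerably:

\begin{thm}
We have $N_xN_y = N_yN_x$ for all $x,y \in X$. The support~$E$ is nilpotent.
\end{thm}
\begin{proof}
For $g \in N_x$, we have $g.y = [g,y]y \in A_{N_x}A_{N_y}$ by Proposition~\ref{Tensor}. Therefore $gN_yg^{-1} = N_{g.y} \subset N_xN_y$, and so $N_y g^{-1} \subset N_xN_y$. This proves the first claim. In particular, $N_x$~permutes with all its conjugates. Such a subgroup is subnormal, and a nilpotent subnormal subgroup lies in the Fitting subgroup (cf.~\cite{I}, Thm.~2.8 and Thm.~2.2). So~$E$ lies in the Fitting subgroup of~$G$, which is nilpotent.
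\end{proof}

\section{Commutativity and primary decomposition} \label{Sec:Comm}
\subsection[An algebra of symmetric tensors]{} \label{SymAlg}
The assumptions are still those of Section~\ref{Sec:Prelim}. In this paragraph and the next, we fix an abelian subgroup $N \subset G$ and an arbitrary element $y \in X$. We abbreviate~$(A_N)_{n,\lambda}$ by~$A_{n,\lambda}$ and define an associative product on $A_N \ot A_N$ by
\[(a \ot a') \circ (b \ot b') := \lambda(n') \, ab \ot a'b'\]
for $a \in A_{n,\lambda}$ and $b \in A_{n',\lambda'}$. Let~$\Sigma$ be the space of symmetric tensors in $\bigoplus_{n,\lambda} A_{n,\lambda} \ot A_{n,\lambda}$. It is a unital subalgebra for this product. By Proposition~\ref{Tensor}, it contains~$T(z,y)$ for every $z \in X \cap A_N$.

\begin{lem}
For $z \in X \cap A_N$, the tensor~$T(z,y)$ is invertible in~$\Sigma$. For $a \in A_{n,\lambda}$ and $a' \in A_N$, we have
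\[(a \ot a') \circ T(z,y) = \sum_{l \in N} (l.a)[l,y] \ot a' \psi_\lambda(z)^{-1} z_l\]
\end{lem}
\begin{proof}
The left-hand side is the ordinary product of $a \ot a'$ with
\[(\psi_\lambda \ot \id)T(z,y) = (\id \ot \psi_\lambda)T(z,y) = \sum_l \lambda(l) [l,y] \ot \psi_\lambda(z)^{-1}z_l\]
This proves the formula. It shows that right multiplication by~$T(z,y)$ is the composition of the three maps
\[a \ot a' \mapsto ay \ot a'\psi_\lambda(z)^{-1} \qquad b \ot b' \mapsto \sum_l l.b \ot b'z_l \qquad b \ot b' \mapsto by^{-1} \ot b'\]
where the last two are defined on $A \ot A$. If~$N$ acts on~$b$ via the character~$\mu$, the second map sends $b \ot b'$ to $b \ot b'\psi_\mu(z)$. So all three maps are injective. A non-zero-divisor in the finite-dimensional algebra~$\Sigma$ is invertible.
\end{proof}

\subsection[Conjugation]{} \label{Conj}
We now compute~$T$ on a product of two group-like elements. For $z \in X$, we write $\alpha_z(a) := z^{-1}az$.

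\begin{prop}
Suppose that $x, z \in X \cap A_N$, and put $W := W(x,y)$. Then $\alpha_z(W_{n,\lambda}) = W_{n,\lambda}$ for all~$n$ and~$\lambda$. If~$\beta_z$ is the restriction of~$S^{-1}\alpha_zS$ to~$W$, then $(\id \ot \beta_z)T(x,y)$ is symmetric.
\end{prop}
\begin{proof}
\step1 We have $\Delta(xz) = \sum_h x(h.z) \ot x_hz \in A_N \ot A_N$. If $xz = \sum_w c_w w$ is the expansion in the basis~$X$, all elements~$w$ that occur therefore lie in~$A_N$. So~$\Sigma$ contains
\[t := \sum_w c_w T(w,y) = \sum_{g \in N} [g,y] \ot S((xz)_\1) ((xz)_\2)_g\]
By~\eqref{EqS}, $S(x(h.z)) = \sum_k (kh.z)^{-1}S(x_k)$. The element~$S(x_k)x_h$ is the component of degree~$kh$ of~$x^{-1}x_h$, and we have $[hl,y] = (l.[h,y])[l,y]$. Hence
\begin{align*}
t &= \sum_{h,k,l} [hl,y] \ot (kh.z)^{-1} S(x_k) x_h z_l \\
&= \sum_{h,n,l} (l.[h,y])[l,y] \ot (n.z)^{-1} (x^{-1}x_h)_n \, z_l
\end{align*}
where all indices range over~$N$.

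\step2 Write $T(x,y) = \sum_i a_i \ot a'_i$, where~$(a_i)$ and~$(a'_i)$ are bases of~$W$ and $a_i, a'_i \in W_{n_i,\lambda_i}$. Define $\beta \colon W \to A_N$ by $\beta(a) := (n.z)^{-1}a\psi_\lambda(z)$ for $a \in W_{n,\lambda}$. By the first step and Lemma~\ref{SymAlg},
\[t = \sum_{i,l} (l.a_i)[l,y] \ot (n_i.z)^{-1}a'_iz_l = \Big(\sum_i a_i \ot \beta(a'_i)\Big) \circ T(z,y)\]
As~$t$ lies in~$\Sigma$ and~$T(z,y)$ is invertible in~$\Sigma$, we get $\sum_i a_i \ot \beta(a'_i) \in \Sigma$. The left space of this tensor is contained in~$W$, and so the same holds for its right space. By the definition of~$\Sigma$, it follows that $\beta(W_{n,\lambda}) \subset W_{n,\lambda}$.

\step3 For $a \in W_{n,\lambda}$, we apply the antipode to the equation $a\psi_\lambda(z) = (n.z)\beta(a)$. Since~$a$ has degree~$n$ and~$N$ acts on~$\beta(a)$ via~$\lambda$, Equation~\eqref{EqS} gives
\[\tilde z^{-1} S(a) = S(\beta(a)) \tilde z^{-1} \qquad \text{for} \qquad \tilde z := n.\psi_\lambda(z)\]
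The antipode maps~$W_{n,\lambda}$ bijectively to itself, so~$\alpha_{\tilde z}$ preserves~$W_{n,\lambda}$. For fixed~$n$ and~$\lambda$, the map $z \mapsto \tilde z$ is a permutation of $X \cap A_N$. This proves the first assertion.

In particular, $\alpha_z$ commutes on~$W$ with every $h \in N$ and every~$\psi_\chi$. Because $\alpha_{h.z} = h\alpha_zh^{-1}$ and $\alpha_{\psi_\chi(z)} = \psi_\chi\alpha_z\psi_\chi^{-1}$, we obtain on~$W$ that
\begin{equation} \label{EqAlpha}
\alpha_{h.z} = \alpha_z = \alpha_{\psi_\chi(z)}
\end{equation}
So $\alpha_{\tilde z} = \alpha_z$ on~$W$, which means that $\beta = \beta_z$. The second assertion now follows from the second step.
\end{proof}

\begin{cor}
If~$N_x$ and~$N_z$ commute elementwise, then so do~$C(x)$ and~$C(z)$. In particular, $C(x)$~is commutative, and so is every relative core.
\end{cor}
\begin{proof}
Take $N := N_xN_z$. By~\eqref{EqAlpha}, the elements $z^{-1}\psi_\chi(z)$ centralize $\alpha_z(W(x,y)) = W(x,y)$ for every $y \in X$. By Proposition~\ref{HopfSub}, their span contains~$C(z)$.
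\end{proof}

\subsection[Primary decomposition]{} \label{Sylow}
For a prime~$p$, let~$N_{x,p}$ be the Sylow $p$-subgroup of~$N_x$.

\begin{prop}
$[N_{x,p},A]$ is a graded Hopf subalgebra of dimension~$|\bar N_{x,p}|$.
\end{prop}
\begin{proof}
Put $N := N_x$. By Proposition~\ref{HopfSub} and Corollary~\ref{Conj}, $B := C(x)$ is a commutative, cocommutative, and cosemisimple Yetter-Drinfel'd Hopf algebra over~$K[N]$. In the first three steps, `subobject' and `quotient' refer to Yetter-Drinfel'd Hopf algebras over~$K[N]$. By commutativity, all subobjects are normal. Note that, if~$N$ acts trivially on such an object, then it is the group ring of an abelian group on which~$\hat N$ acts by automorphisms. So the Sylow subgroups of this group span subobjects.

\step1 Let~$B'$ be a quotient of~$B$, and let~$R$ be minimal among the subobjects of~$B'$ different from~$K$. A group-like element $\omega \neq 1$ of~$R$ is the image of some $\tilde\omega \in X \cap B$. The image of $W(x,\tilde\omega) \subset B$ in~$B'$ is a subobject spanned by the elements $(g.\omega)\omega^{-1}$ with $g \in N$, so it lies in~$R$. Its dimension is the length of the $N$-orbit of~$\omega$. This orbit does not contain~$1$, so its length is smaller than~$\dim(R)$, and by minimality it is~$1$. Therefore~$N$ acts trivially on~$R$. Again by minimality, $R$~is the group ring of an abelian group of prime power order.

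\step2 We claim that a quotient~$B'$ whose dimension is divisible by~$p$ has a subobject of dimension~$p^k$ for some $k>0$. We use induction on~$\dim(B')$. Choose a minimal subobject~$K[P]$ as in the first step. We can assume that~$|P|$ is prime to~$p$. By induction and the first step, $B' \quo K[P]$ contains a subobject~$K[Q]$ with trivial action, where $Q \neq \{1\}$ is a $p$-group. Let~$R$ be its preimage in~$B'$. By Proposition~\ref{Normal}, the cosets of~$K[P]$ form a $Q$-grading of~$R$.

Since~$N$ fixes~$P$, Equation~\eqref{EqDelta} shows that the group-like elements in the coset of a group-like element $\omega \in R$ are the products~$\omega r$ with $r \in P$. An element $g \in N$ preserves this coset, so $g.\omega = \omega\tau$ for some $\tau \in P$. Then~$g$ acts on the whole coset as multiplication by~$\tau$. In this way, we get a map $\tau \colon Q \to P$. It is a homomorphism, because~$g$ is an algebra automorphism and every coset contains an invertible element. As the orders are coprime, it is trivial. So~$N$ acts trivially on~$R$, and the Sylow $p$-subgroup of its group of group-like elements spans the required subobject.

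\step3 Let~$B_p$ be a subobject of~$B$ of largest possible $p$-power dimension. By the second step and Proposition~\ref{Normal}, $p$~does not divide $\dim(B \quo B_p)$. As $\dim(B) = |\bar N_x|$, we get $\dim(B_p) = |\bar N_{x,p}|$.

\step4 The group~$N$ permutes the cosets of~$B_p$ in~$A$. For $y \in X$, the sum of the cosets in the orbit of~$B_py$ is $B_pW(x,y)y$. By Proposition~\ref{Cosets}, applied to~$B$, the dimension of~$B_pW(x,y)$ divides~$\dim(B)$. So the length of this orbit is prime to~$p$. Since~$N$ is abelian, $N_{x,p}$~fixes the coset~$B_py$, which means that $[g,y] \in B_p$ for $g \in N_{x,p}$. This shows that $[N_{x,p},A] \subset B_p$ for every~$p$. By Lemma~\ref{Commut}, the algebras~$[N_{x,p},A]$ generate the commutative algebra~$B$. Therefore
\[\dim(B) \le \prod_p \dim([N_{x,p},A]) \le \prod_p \dim(B_p) = \dim(B)\]
and all the inclusions are equalities.
\end{proof}

\section{The structure theorem} \label{Sec:Struct}
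\subsection[The total core]{} \label{Main}
We continue with the assumptions of Section~\ref{Sec:Prelim}. By Theorem~\ref{Support}, $E$~is the direct product of its Sylow subgroups~$E_p$. Each~$E_p$ is normal in~$G$ and is generated by the groups~$N_{x,p}$.

\begin{defn}
The total core of~$A$ is $C := [E,A]$, the subalgebra generated by all relative cores. For a prime~$p$, we put $C_p := [E_p,A]$.
\end{defn}

\begin{thm}
\leavevmode
\begin{enumerate}
\item $C$ and all~$C_p$ are normal Yetter-Drinfel'd Hopf subalgebras of~$A$. The dimension of~$C_p$ is a power of~$p$, and $C_p \neq K$ if and only if~$p$ divides~$|\bar E|$.
\item $A \quo C$ is the group ring of a finite group~$F$. The group~$E$ acts trivially on it, and its degrees lie in~$E_0$. As an algebra, $A$~is a crossed product of~$C$ and~$F$.
\item For $q \neq p$, the group~$E_q$ acts trivially on~$C_p$. The images in~$\bar E$ of the degrees of~$C_p$ lie in~$\bar E_p$.
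\item Multiplication is an isomorphism $\bigotimes_p C_p \to C$ of Yetter-Drinfel'd Hopf algebras.
\item $\dim(C) \le |\bar E|^{\log_2|\bar E|}$.
\end{enumerate}
\end{thm}
\begin{proof}
\step1 By Proposition~\ref{Sylow} and Lemma~\ref{Commut}, each $R = [N_{x,p},A]$ is a graded Hopf subalgebra of $p$-power dimension for which~$R^+A$ is a two-sided ideal. Repeated application of Proposition~\ref{Cosets} shows that the product of these algebras, taken over $x \in X$ in any order, is a graded Hopf subalgebra of $p$-power dimension. By Lemma~\ref{Commut}, this product is~$C_p$. In the same way, the product of the algebras~$C(x)$ is a graded Hopf subalgebra and equals~$C$. Both are $G$-stable, and they are normal by Lemma~\ref{Commut}. We have $C_p = K$ exactly if~$E_p$ acts trivially on~$A$.

\step2 By Lemma~\ref{Commut}, $E$~acts trivially on $A \quo C$. So Proposition~\ref{Normal} gives the group~$F$ and an $F$-grading of~$A$ with neutral component~$C$. Every component contains an invertible element, so~$A$ is a crossed product. If $\chi \in \hat N_x$ is trivial on $N_x \cap G_0$, then $x^{-1}\psi_\chi(x) \in C$, so~$x$ and~$\psi_\chi(x)$ have the same image in~$K[F]$. By averaging over~$\chi$, we see that this image has its degrees in $N_x \cap G_0 \subset E_0$.

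\step3 Let $\omega \in X \cap C_p$ and $x \in X$. As~$C_p$ is a graded and $G$-stable subalgebra, it contains~$W(x,\omega)$ and~$C(\omega)$. Their dimensions are therefore powers of~$p$. The first is the length of the $N_x$-orbit of~$\omega$, so~$N_{x,q}$ fixes~$\omega$. The second is~$|\bar N_\omega|$, so $\bar N_\omega \subset \bar E_p$.

\step4 By the third step, the quasisymmetry between~$C_p$ and~$C_q$ is the flip for $p \neq q$. By Proposition~\ref{Cosets}, $C_p \cap C_q = K$. For group-like elements $\omega \in C_p$ and $\omega' \in C_q$, Proposition~\ref{Normal} shows that $\omega\omega'\omega^{-1}\omega'^{-1}$ lies in this intersection. Applying~$\varepsilon$, we see that it equals~$1$. So multiplication is a homomorphism $\bigotimes_p C_p \to C$ of Yetter-Drinfel'd Hopf algebras. It is surjective by Lemma~\ref{Commut}, and then bijective, because every~$\dim(C_p)$ divides~$\dim(C)$.

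\step5 Choose $x_1,\ldots,x_r \in X$ such that the groups~$\bar N_{x_i}$ generate~$\bar E$ and none of them is contained in the subgroup generated by the preceding ones. Then $r \le \log_2|\bar E|$. As in the first step, $C = C(x_1) \cdots C(x_r)$, and each factor has dimension at most~$|\bar E|$.
\end{proof}

\subsection[Abelian support]{} \label{Abelian}
In the situation considered in~\cite{SoTriv} and~\cite{KS}, the crossed product has a particularly simple form:

\begin{thm}
If~$E$ is abelian, then~$C$ is commutative. Conjugation by group-like elements induces an action of~$F$ on the algebra~$C$, and the commutator subgroup of~$F$ acts trivially.
\end{thm}
\begin{proof}
Corollary~\ref{Conj} shows that~$C$ is commutative. By Proposition~\ref{Normal}, each~$\alpha_z$ preserves~$C$. If $z, z' \in X$, and if $z'' \in X$ lies over the product of their images in~$F$, then $zz' = cz''$ for an invertible $c \in C$. Hence $\alpha_{z''} = \alpha_{z'}\alpha_z$ on~$C$, and we obtain a right action of~$F$.

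Now fix $x,y \in X$, put $T := T(x,y)$, and apply Proposition~\ref{Conj} with $N = E$. It gives $(\id \ot \beta_z)T = (\beta_z \ot \id)T$ for all $z \in X$. Since $\beta_{z'}\beta_z = \beta_{z''}$, we get
\[(\beta_{z'}\beta_z \ot \id)T = (\id \ot \beta_{z'}\beta_z)T = (\beta_z \ot \beta_{z'})T = (\beta_z\beta_{z'} \ot \id)T\]
As~$T$ is nondegenerate, $\beta_z$ and~$\beta_{z'}$ commute. So~$\alpha_z$ and~$\alpha_{z'}$ commute on every relative core, and hence on~$C$.
\end{proof}

If~$G$ has prime order~$p$ and~$A$ is nontrivial, then $C = C(x)$ for a suitable~$x$, so that $\dim(C) = p$. This is the decomposition of~$A$ into a factor of dimension~$p$ and a group ring that appears in~\cite{SoYp}.

\subsection[Triviality]{} \label{Triv}
The triviality theorem of~\cite{SoTriv}, in its cocommutative form, now extends to all finite groups:

\begin{cor}
If~$\dim(A)$ is prime to the order of the Fitting subgroup of~$G$, then~$A$ is trivial, and hence a group ring.
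\end{cor}
\begin{proof}
A prime divisor of~$|\bar E|$ would divide~$\dim(A)$ by Theorem~\ref{Main}, and the order of the Fitting subgroup by Theorem~\ref{Support}.
\end{proof}

\section{Biproducts} \label{Sec:Biprod}
\subsection[Fusion categories]{} \label{Fusion}
In this section, $\cD$~denotes an integral fusion category, i.e., one in which all Frobenius-Perron dimensions are integers. From Paragraph~\ref{Cocentral} on, $A$~and~$G$ are again as in Section~\ref{Sec:Prelim}.

A fusion category is group-theoretical if it is Morita equivalent to a pointed one, and a semisimple Hopf algebra is group-theoretical if its representation category is. The subcategory generated by the objects $Y \ot Y^*$, for simple~$Y$ in a fusion category~$\cA$, is denoted by~$\cA_{\ad}$. If iterating this construction leads to the trivial category, $\cA$~is called nilpotent. Fusion categories of prime power dimension are nilpotent (cf.~\cite{ENO}, Thm.~8.28).

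The center~$\cZ$ of~$\cD$ is a modular category of dimension~$\dim(\cD)^2$ with respect to its canonical spherical structure. We denote its twist by~$\theta$, its unnormalized $S$-matrix by~$(s_{YZ})$, and the dimension of~$Z$ by~$d_Z$. For a fusion subcategory~$\cA$, the centralizer is denoted by~$\cA'$, and~$\cA^{\co}$ is the subcategory generated by all simple~$Y$ with $Y \ot Y^* \in \cA$. We call~$\cA$ isotropic if $\theta = 1$ on~$\cA$, which implies $\cA \subset \cA'$, and Lagrangian if in addition $\cA = \cA'$. We use the following known facts.

\begin{enumerate}
\item[(a)] We have $\cA'' = \cA$ and $\dim(\cA)\dim(\cA') = \dim(\cZ)$. For simple~$Z$, the sum $\sum_{Y \in \cA} d_Ys_{YZ}$ over the simple objects of~$\cA$ is $d_Z\dim(\cA)$ if $Z \in \cA'$, and zero otherwise (cf.~\cite{Mu}, Lem.~2.13 and Thm.~3.2).

\item[(b)] We have $(\cA_{\ad})' = (\cA')^{\co}$. A fusion subcategory of~$\cA$ that contains~$\cA_{\ad}$ is the neutral component of a faithful grading of~$\cA$ by an abelian group (cf.~\cite{GN}). The lattice of fusion subcategories of~$\cZ$ is modular. On a subcategory with $\cA \subset \cA'$, the twist is multiplicative and has values~$\pm 1$ (cf.~\cite{DGNO}, Sec.~2 and Sec.~3).

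\item[(c)] For simple $Z \in \cZ$, let~$l_Z$ be the multiplicity of the unit object in the underlying object of~$\cD$. Then $\theta_Z = 1$ if $l_Z \neq 0$, and $\sum_Z s_{YZ}l_Z = \dim(\cD) \, l_Y$. This is the modular invariance of the canonical Lagrangian algebra (cf.~\cite{DMNO}, Sec.~3 and Sec.~4; \cite{KO}, Thm.~4.1).

\item[(d)] $\cD$ is group-theoretical if and only if~$\cZ$ has a Lagrangian subcategory, and this is the case if~$\cZ$ is nilpotent (cf.~\cite{DGNO}, Sec.~4 and Thm.~1.5). If a finite group~$\Pi$ acts on~$\cD$ by tensor autoequivalences, the equivariantization~$\cD^\Pi$ is group-theoretical if and only if~$\cZ$ has a $\Pi$-stable Lagrangian subcategory (cf.~\cite{GNN}, Cor.~3.11).

\item[(e)] Deligne products of group-theoretical categories are group-theoretical, and so are their images under surjective tensor functors (cf.~\cite{ENO}, Prop.~8.44). Here, surjective means that every object is a subobject of an object in the image.
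\end{enumerate}

\subsection[Equivariantizations]{} \label{Equiv}
The next theorem is an equivariant version of~\cite{DGNO}, Thm.~1.5. There is no restriction on the acting group.

\begin{thm}
If~$\cZ$ is nilpotent and a finite group~$\Pi$ acts on~$\cD$ by tensor autoequivalences, then~$\cD^\Pi$ is group-theoretical.
\end{thm}
\begin{proof}
Let~$\cE$ be maximal among the $\Pi$-stable isotropic subcategories of~$\cZ$. By~(d), it suffices to show that~$\cE$ is Lagrangian.

\step1 Put $\cK := (\cE')_{\ad} \vee \cE \subset \cE'$. By~(a) and~(b), $\cK' = \cE^{\co} \cap \cE'$. The category
\[\cS := \cK \cap \cK' = \cK \cap \cE^{\co}\]
is $\Pi$-stable, contains~$\cE$, and centralizes itself. Its objects with twist~$1$ form a $\Pi$-stable isotropic subcategory, which must be~$\cE$. So all simple objects of~$\cS$ outside~$\cE$ have twist~$-1$.

We claim that $\cK = \cS$. Otherwise, consider the last term of the series $\cK \supset \cK_{\ad} \supset (\cK_{\ad})_{\ad} \supset \cdots$ that is not contained in~$\cS$; it exists by nilpotency. It contains a simple object $Z \notin \cS$, and we have $Z \ot Z^* \in \cS$. As $Z \notin \cE^{\co}$, some simple constituent~$Y$ of $Z \ot Z^*$ has twist~$-1$. Now~$Y$ centralizes~$Z$, and~$Z$ is a constituent of $Y \ot Z$. So $\theta_Z = \theta_Y\theta_Z = -\theta_Z$, a contradiction.

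\step2 By~(d), $\cZ$~has a Lagrangian subcategory~$\cL$, which need not be $\Pi$-stable. The category $\cL_1 := \cE \vee (\cL \cap \cE')$ is isotropic. It is Lagrangian, since the modular law gives $\cL_1' = \cE' \cap (\cL \vee \cE) = \cL_1$. As $\cL_1 \subset \cE'$, we have
\[(\cL_1)_{\ad} \subset \cK \cap \cL_1 = \cS \cap \cL_1 = \cE\]
Therefore $\cL_1 \subset \cE^{\co} \cap \cE' = \cK'$, and so $\cK \subset \cL_1' = \cL_1$. The displayed equation now says that $\cK = \cE$. In other words, $(\cE')_{\ad} \subset \cE$.

\step3 By~(b), $\cE'$~is graded by an abelian group with neutral component~$\cE$. If~$Z$ and~$\tilde Z$ are simple objects of the same degree, then~$\tilde Z$ is a constituent of $Y \ot Z$ for some simple $Y \in \cE$, so that $\theta_{\tilde Z} = \theta_Z$. Consider the degrees of the simple objects $Z \in \cE'$ with $l_Z \neq 0$. They form a subgroup, because the tensor product of two objects that contain the unit object of~$\cD$ again contains it. By~(c), the sum of the corresponding components is isotropic. It is generated by~$\cE$ and these objects~$Z$. Since~$\Pi$ acts on~$\cD$, it preserves the numbers~$l_Z$, so this subcategory is $\Pi$-stable. By maximality, it is equal to~$\cE$. So every simple $Z \in \cE'$ with $l_Z \neq 0$ lies in~$\cE$.

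\step4 From the third step, (a), and~(c), we get
\begin{align*}
\dim(\cE) \sum_{Z \in \cE} d_Zl_Z &= \dim(\cE) \sum_{Z \in \cE'} d_Zl_Z \\
&= \sum_{Y \in \cE} \sum_{Z \in \cZ} d_Ys_{YZ}l_Z = \dim(\cD) \sum_{Y \in \cE} d_Yl_Y
\end{align*}
where the sums range over simple objects. The sum $\sum_{Y \in \cE} d_Yl_Y$ is positive. So $\dim(\cE) = \dim(\cD) = \dim(\cE')$, and~$\cE$ is Lagrangian.
\end{proof}

\subsection[A cocentral extension]{} \label{Cocentral}
We apply this theorem first to an auxiliary biproduct. Let $D := K^E \rtimes K[\bar G]$ be the Hopf algebra generated by the primitive idempotents~$e_h$ of the function algebra~$K^E$ and the group-like elements $\bar g \in \bar G$, with
\[\bar g e_h = e_{ghg^{-1}} \bar g \qquad \qquad \Delta(e_h) = \sum_{kl=h} e_k \ot e_l\]
This is well-defined, as~$G_0$ centralizes~$E$. The $D$-modules are the Yetter-Drinfel'd modules over~$K[G]$ that have their degrees in~$E$ and on which~$G_0$ acts trivially. Their quasisymmetry comes from the R-matrix $\sum_h e_h \ot \bar h$. So~$A$ is a Hopf algebra in the category of $D$-modules, and we can form the biproduct $L := A \# D$ (cf.~\cite{R}, \cite{Maj}). As an algebra, it is the smash product. It contains~$D$ as a Hopf subalgebra, and its coproduct on~$A$ is
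\[\Delta_L(a) = \sum_{h \in E} a_\1 \bar h \ot (a_\2)_h\]
Both~$L$ and $A \# K[G]$ are cosemisimple, because their factors are (cf.~\cite{R}, Prop.~4), and hence semisimple (cf.~\cite{LR}, Thm.~3.3).

\begin{prop}
$L$ is group-theoretical.
\end{prop}
\begin{proof}
\step1 As~$E_0$ is central in~$E$, restriction of functions and projection define a surjective Hopf algebra homomorphism
\[D \to \tilde D := K^{E_0} \rtimes K[G/EG_0] \cong K[\hat E_0 \rtimes G/EG_0]\]
It maps the R-matrix to $1 \ot 1$. By Theorem~\ref{Main}, $D$~acts on $A \quo C = K[F]$ through~$\tilde D$. We therefore obtain a surjective Hopf algebra homomorphism
\[\pi \colon L \to K[F] \# \tilde D = K[\Pi] \qquad \text{with} \qquad \Pi := F \rtimes (\hat E_0 \rtimes G/EG_0)\]

\step2 We claim that~$\pi$ is cocentral, i.e., that $\pi(b_\1) \ot b_\2 = \pi(b_\2) \ot b_\1$ for all $b \in L$. It suffices to check this on algebra generators. It is clear for~$\bar g$, and it holds for~$e_h$ because~$E_0$ is central in~$E$. For $x \in X$, we have
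\begin{align*}
(\pi \ot \id)\Delta_L(x) &= \sum_{h \in E} \pi(x)\pi(\bar h) \ot x_h = \pi(x) \ot x \\
(\id \ot \pi)\Delta_L(x) &= \sum_{h \in E} x \bar h \ot \pi(x)_h = x \ot \pi(x)
\end{align*}
In the first line, we have used that $\pi(\bar h) = 1$ for $h \in E$. In the second, we have used that $\pi(x)_h \neq 0$ only for $h \in E_0$, in which case $\bar h = 1$.

\step3 We regard~$K^{\bar E}$ as the algebra of functions on~$E$ that are constant on the cosets of~$E_0$. Then $L_0 := C \# (K^{\bar E} \rtimes K[\bar E])$ is a Hopf subalgebra of~$L$ on which~$\pi$ coincides with the counit. Its dimension is
\[\dim(C)|\bar E|^2 = \frac{\dim(A) \, |E| \, |\bar G|}{|F| \, |E_0| \, |G/EG_0|} = \frac{\dim(L)}{|\Pi|}\]
So~$L_0$ is the Hopf kernel of~$\pi$, and $L_0 \to L \to K[\Pi]$ is a cocentral extension. For such an extension, $\Pi$~acts on $\cD := \Rep(L_0)$ by tensor autoequivalences, and $\Rep(L) \cong \cD^\Pi$ (cf.~\cite{NaTY}, Prop.~3.5).

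\step4 By the third and the fourth assertion of Theorem~\ref{Main}, $L_0$~is the tensor product of its Hopf subalgebras $C_p \# (K^{\bar E_p} \rtimes K[\bar E_p])$, each of which has prime power dimension. The center of~$\cD$ is therefore a Deligne product of categories of prime power dimension, and so it is nilpotent. Now Theorem~\ref{Equiv} applies.
\end{proof}

\subsection[The Radford biproduct]{} \label{Biprod}
It remains to pass from~$D$ back to~$K[G]$.

\begin{thm}
The Radford biproduct $A \# K[G]$ is group-theoretical.
\end{thm}
\begin{proof}
For an $L$-module~$V$ and a $G$-module~$U$, let~$\Psi(V,U)$ be the $A \# K[G]$-module $V \ot U$ on which~$G$ acts diagonally and~$A$ acts on the first factor. Recall that~$V$ is graded by~$E$. We define a natural isomorphism
\begin{align*}
J \colon \Psi(V \ot V', U \ot U') &\to \Psi(V,U) \ot \Psi(V',U') \\
v \ot v' \ot u \ot u' &\mapsto \sum_{k \in E} v \ot k.u \ot v'_k \ot u'
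\end{align*}
It is $G$-linear. It is also $A$-linear, because applying~$J$ and acting with $a \in A$ gives in either order
\[\sum_{h,k \in E} a_\1(h.v) \ot hk.u \ot (a_\2)_h v'_k \ot u'\]
Since degrees multiply in tensor products, $J$~is compatible with associativity. So~$\Psi$ defines a tensor functor
\[\Rep(L) \boxtimes \Rep(G) \to \Rep(A \# K[G])\]
The algebra~$A$ is an $L$-module via left multiplication and its given $D$-action, and $\Psi(A,K[G])$ is the regular representation of $A \# K[G]$. So the functor is surjective. Its source is group-theoretical by Proposition~\ref{Cocentral}, and the assertion follows from~(e) in Paragraph~\ref{Fusion}.
\end{proof}

The same conclusion holds in the dual situation, which is the one treated in~\cite{SoTriv}:

\begin{cor}
If~$B$ is a commutative semisimple Yetter-Drinfel'd Hopf algebra over~$K[G]$, then $B \# K[G]$ is group-theoretical.
\end{cor}
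\begin{proof}
The dual~$A$ of~$B$ in the category of Yetter-Drinfel'd modules is cocommutative and cosemisimple. The categories of Yetter-Drinfel'd modules over $A \# K[G]$ and over $B \# K[G]$ are equivalent as braided categories (cf.~\cite{HS}). These are the centers of the two representation categories, and by~(d) in Paragraph~\ref{Fusion}, being group-theoretical depends only on the center.
\end{proof}

\subsection[Other Hopf algebras]{} \label{Outlook}
The tensor~$T(x,y)$ can be formed, and is symmetric, over any Hopf algebra~$H$ in place of~$K[G]$. Our subsequent arguments, however, use the abelian groups~$N_x$, for which we have no substitute in that generality. We therefore have to leave the following question open:

\begin{quest}
Let~$H$ be a semisimple Hopf algebra. Is every finite-dimensional cocommutative cosemisimple Yetter-Drinfel'd Hopf algebra over~$H$ an extension of a group ring by a tensor product of Yetter-Drinfel'd Hopf algebras of prime power dimension?
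\end{quest}

\end{document}
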